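\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\DeclareMathOperator{\ess}{Ess}
\DeclareMathOperator{\Var}{Var}
\newcommand{\BE}{\mathbb E}
\newcommand{\BI}{\mathbb I}
\newcommand{\BP}{\mathbb P}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Estimating the Effective Support Size: A Proof by Sandwiching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\epsilon$-effective support size $\ess_\epsilon$ of a distribution is the least number of items that carry all but $\epsilon$ of its mass. Answering a question of Goldreich, Narayanan and T\v{e}tek [SOSA 2023] showed that $O(\frac{1}{\beta^2\epsilon}+\frac{1}{\beta\epsilon\gamma^2})$ samples, given along with their probabilities, suffice to find a number in $[\ess_{(1+\beta)\epsilon},(1+\gamma)\ess_\epsilon]$. Their algorithm takes four lines, but its analysis takes several pages.

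We give a short proof of their theorem, for the same algorithm and with the same constants. We place the estimator between two functions, each of which equals its own maximum with probability at least $\beta\epsilon/4$. There is no case analysis, and the only concentration tool is Chebyshev's inequality. As a by-product, rounding the estimator to the nearest integer solves the case $\gamma=0$ with $O(\frac{1}{\beta^2\epsilon^2})$ samples, improving on their $O(\frac{1}{\beta^3\epsilon^3})$.
\end{abstract}

\section{Introduction}

The support size of a distribution cannot be determined by sampling, since any number of items can hide in a negligible amount of mass. The \emph{effective support size} $\ess_\epsilon$ avoids this obstacle by disregarding the lightest items, up to a total mass of $\epsilon$. Goldreich~\cite{G19} studied how to estimate it when one can draw samples and also look up their probabilities. The goal is to output a number in $[\ess_{(1+\beta)\epsilon},(1+\gamma)\ess_\epsilon]$, and he asked whether both the number of queries and the approximation ratio can be made independent of the distribution.

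Narayanan and T\v{e}tek~\cite{NT} showed that they can. Their main theorem says that a four-line algorithm succeeds with probability $2/3$ using $O(\frac{1}{\beta^2\epsilon}+\frac{1}{\beta\epsilon\gamma^2})$ samples. From it they deduce a bound of $O(\frac{1}{\beta^3\epsilon^3})$ for $\gamma=0$. Commenting on their paper, Goldreich~\cite{G372} wrote that the algorithm ``is indeed very simple, but its analysis is not simple at all.''

In this paper we give a simple analysis. Theorem~\ref{thm:main} below is their main theorem, proved from first principles. Theorem~\ref{thm:round} then uses the same ingredients to lower the complexity for $\gamma=0$ to $O(\frac{1}{\beta^2\epsilon^2})$.

\subsection{Our techniques.}

Number the items $1,2,\dots$ from heaviest to lightest, and let $a=\ess_{(1+\beta)\epsilon}$ and $b=\ess_\epsilon$. The algorithm first finds an item $x$ that lies well inside $[a,b]$, in the sense that both $[a,x]$ and $[x,b]$ have mass at least $\delta=\beta\epsilon/4$. It then estimates the number $x$ by averaging $\BI[y\le x]/p(y)$ over fresh samples $y$, where $p(y)$ is the probability of $y$. This estimate is unbiased. The difficulty is that its variance can be arbitrarily large compared to its squared mean.

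This difficulty cannot arise for a nonnegative random variable that equals its maximum with probability at least $\delta$. The maximum is then at most $1/\delta$ times the mean, so the variance is at most $1/\delta$ times the squared mean. We therefore give the estimator a flat top, once from below and once from above:
\[
\frac{\BI[y\le x]}{\max(p(y),p(a))}
\;\le\;
\frac{\BI[y\le x]}{p(y)}
\;\le\;
\frac{\BI[y\le b]}{\max(p(y),p(x))}.
\]
The left function is maximal throughout $[a,x]$ and has mean at least $a$. The right function is maximal throughout $[x,b]$ and has mean at most $b$. Both of their averages concentrate, and the algorithm's average lies between them.

\subsection{Related work.}

The effective support size was introduced by Blais, Canonne and Gur~\cite{BCG}. Weighting samples by their inverse probabilities goes back to Hansen and Hurwitz~\cite{HH}, and was applied to support size by Canonne and Rubinfeld~\cite{CR} and by Onak and Sun~\cite{OS}. If the probabilities are not revealed, the cost of related tasks grows with the support size; see Ferreira Pinto and Harms~\cite{FH} and Wang~\cite{W} for recent results. Two of the devices we use are standard: capping importance weights (see Ionides~\cite{I}), and generating samples by applying a quantile function to uniform random numbers.

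The closest work is~\cite{NT}. The algorithm is theirs, as is the plan of first locating $x$ and then bounding a variance by the mean times the maximum. The left function above is also theirs, together with its variance bound: it is the variable $Y_i'$ in the last part of their proof. What we add is the right function, and the observation that the two belong to one family that concentrates for a single reason.

\paragraph{Simplicity:} The proof in~\cite{NT} is the only earlier one we know of. It locates $x$ by two Chernoff bounds, proves a lemma relating effective support sizes to the probabilities of quantiles, and splits into two cases according to the size of $x\,p(x)$. The harder case needs two further, different arguments: a comparison of effective support sizes at two error levels for the upper bound, and stochastic domination for the lower bound. The sandwich removes that lemma, the case split and the comparison, and it treats the two bounds together. The one concentration estimate that it needs also replaces the Chernoff bounds.

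\section{Preliminaries}

\subsection{Effective support size and its properties.}

Let $P$ be a distribution on a finite or countable set, and let $p(y)$ be the probability of item $y$. Order the support from heaviest to lightest, breaking ties by a fixed order on the labels; the words ``heavier'' and ``lighter'' always refer to this total order. We name each item by its position, so that $p(1)\ge p(2)\ge\cdots$. We write $P[c,d]=\sum_{c\le y\le d}p(y)$, which is $0$ if $c>d$.

\begin{definition}[see \cite{G19}]
For $u>0$, let $\ess_u$ be the least support size of a distribution within total variation distance $u$ of $P$.
\end{definition}

The map $u\mapsto\ess_u$ is non-increasing. With items named by their positions, it is just the quantile function of $P$ read backwards.

\begin{observation}\label{obs:uniform}
If $U$ is uniform on $(0,1)$, then $\ess_U$ has distribution $P$.
\end{observation}

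\begin{proof}
A distribution supported in a set $A$ is at distance at least $1-P(A)$ from $P$, and $P$ conditioned on $A$ attains this distance. Among sets of at most $m$ items, $\{1,\dots,m\}$ has the most mass. So $\ess_u\le m$ if and only if $u\ge 1-P[1,m]$, and hence $\BP(\ess_U\le m)=P[1,m]$ for every item $m$.
\end{proof}

\subsection{The sampling model.}

Each query returns the label of an independent sample $y\sim P$, together with $p(y)$. This is the probability-revealing model of~\cite{OS}. One such query can be simulated by two queries in the dual access model of~\cite{CR}. An algorithm does not learn the positions of its samples, but it can compare any two of them.

\subsection{A fact from probability theory.}

We write $\BI[E]$ for the indicator of an event $E$.

\begin{lemma}\label{lem:flat}
Let $M,q,\eta>0$, and let $Z\in[0,M]$ be a random variable with mean $\mu$ and $\BP(Z=M)\ge q$. The average $\bar Z$ of $m$ independent copies of $Z$ satisfies
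\[
\BP\big(|\bar Z-\mu|\ge\eta\mu\big)\le\frac{1}{qm\eta^2}.
\]
\end{lemma}

\begin{proof}
Since $\mu\ge qM$, we have $\Var[Z]\le\BE[Z^2]\le M\mu\le\mu^2/q$. Apply Chebyshev's inequality to $\bar Z$.
\end{proof}

\section{Effective support size estimation}

Let $0<\epsilon<1$ and $0<\beta,\gamma\le0.2$. Larger values of $\beta$ or $\gamma$ may be replaced by $0.2$, which only shrinks the set of valid answers. Throughout, we put
\[
\delta=\beta\epsilon/4,\qquad a=\ess_{(1+\beta)\epsilon}=\ess_{\epsilon+4\delta},\qquad b=\ess_\epsilon .
\]
If $(1+\beta)\epsilon\ge1$, then $a=1$ and, as in~\cite{NT}, we return the valid answer $1$ without sampling. So assume that $\epsilon+4\delta<1$.

Algorithm~\ref{alg:main} is the algorithm of~\cite{NT} in our notation. Its second line picks what they call the $(1+\beta/2)\epsilon$-quantile of $R$.

\begin{algorithm}[ht]
$R\leftarrow$ a list of $r=\lceil 180/(\beta^2\epsilon)\rceil$ samples, sorted from lightest to heaviest\\
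$x\leftarrow$ the $j$-th entry of $R$, where $j=\lfloor(\epsilon+2\delta)r\rfloor+1$\\
$y_1,\dots,y_t\leftarrow$ fresh samples, where $t=\lceil 500/(\beta\epsilon\gamma^2)\rceil$\\
\Return{$(1+\gamma/2)S$, where $S=\frac1t\sum_{i=1}^t\BI[y_i\le x]/p(y_i)$}
\caption{The estimator of Narayanan and T\v{e}tek.}
\label{alg:main}
\end{algorithm}

We begin by checking that $x$ lands well inside $[a,b]$.

\begin{lemma}\label{lem:inside}
With probability at least $4/5$, we have $P[a,x]\ge\delta$ and $P[x,b]\ge\delta$, and in particular $a\le x\le b$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:uniform}, we may generate the samples in $R$ as $\ess_{U_1},\dots,\ess_{U_r}$, with the $U_i$ independent and uniform on $(0,1)$. By monotonicity, $x=\ess_V$, where $V$ is the $j$-th smallest $U_i$.

For $s\in(0,1)$, let $F(s)$ be the fraction of the $U_i$ that are at most $s$. Lemma~\ref{lem:flat}, applied to $\BI[U_i\le s]$ with $q=s$ and $\eta=\delta/s$, gives $\BP(|F(s)-s|\ge\delta)\le s/(r\delta^2)$. Therefore
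\[
F(\epsilon+\delta)<\epsilon+2\delta<F(\epsilon+3\delta),
\]
except with probability at most $(2\epsilon+4\delta)/(r\delta^2)\le16(2+\beta)/180<1/5$.

By the choice of $j$, these inequalities imply $\epsilon+\delta<V\le\epsilon+3\delta$. The intervals $[V,\epsilon+4\delta]$ and $[\epsilon,V]$ then have length at least $\delta$. The map $u\mapsto\ess_u$ sends them into $[a,x]$ and $[x,b]$ respectively, so these have mass at least $\delta$ by Observation~\ref{obs:uniform}.
\end{proof}

Next come the flat-topped functions. For items $c\le d$, define
\[
f_{c,d}(y)=\frac{\BI[y\le d]}{\max(p(y),p(c))},
\qquad
\mu_{c,d}=\BE_{y\sim P}[f_{c,d}(y)],
\qquad
S_{c,d}=\frac1t\sum_{i=1}^t f_{c,d}(y_i).
\]

\begin{lemma}\label{lem:family}
The function $f_{c,d}$ takes its maximum value $1/p(c)$ at every item of $[c,d]$, and $c\le\mu_{c,d}\le d$.
\end{lemma}

\begin{proof}
The denominator is at least $p(c)$, with equality for $y\ge c$. The mean $\mu_{c,d}=\sum_{y\le d}\min(1,p(y)/p(c))$ is a sum of $d$ terms in $[0,1]$, of which the first $c$ equal $1$.
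\end{proof}

The main theorem now follows.

\begin{theorem}[Theorem 7 in \cite{NT}]\label{thm:main}
For all $0<\epsilon<1$ and $0<\beta,\gamma\le0.2$, Algorithm~\ref{alg:main} uses $O(\frac{1}{\beta^2\epsilon}+\frac{1}{\beta\epsilon\gamma^2})$ samples, and its output lies in $[\ess_{(1+\beta)\epsilon},(1+\gamma)\ess_\epsilon]$ with probability at least $2/3$.
\end{theorem}

\begin{proof}
The number of samples is $r+t$. Fix any $x$ satisfying the conclusion of Lemma~\ref{lem:inside}; the $y_i$ are independent of $x$. We have
\[
f_{a,x}\le f_{x,x}\le f_{x,b}
\]
pointwise, since the first step can only decrease the denominator and the second can only increase the numerator. As $S=S_{x,x}$, this gives $S_{a,x}\le S\le S_{x,b}$.

By Lemma~\ref{lem:family} and the choice of $x$, each of $f_{a,x}$ and $f_{x,b}$ equals its maximum with probability at least $\delta$. Apply Lemma~\ref{lem:flat} to both, with $q=\delta$ and $\eta=0.4\gamma$. Except with probability at most $2/(\delta t\eta^2)\le1/10$, we get
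\[
(1-\eta)a\le(1-\eta)\mu_{a,x}\le S_{a,x}\le S\le S_{x,b}\le(1+\eta)\mu_{x,b}\le(1+\eta)b.
\]
For $\gamma\le0.2$ we have $(1+\gamma/2)(1-\eta)\ge1$ and $(1+\gamma/2)(1+\eta)\le1+\gamma$. So the output lies in $[a,(1+\gamma)b]$ with overall probability at least $\frac45\cdot\frac9{10}>\frac23$.
\end{proof}

We close with the case $\gamma=0$. In~\cite{NT} it is deduced from Theorem~\ref{thm:main} by a reduction of Goldreich~\cite{G19}, at a cost of $O(\frac{1}{\beta^3\epsilon^3})$ samples. A direct argument saves a factor of $1/(\beta\epsilon)$.

\begin{theorem}\label{thm:round}
Let $0<\epsilon<1$ and $0<\beta\le0.2$. Run Algorithm~\ref{alg:main} with $t=\lceil20/\delta^2\rceil$, and return an integer nearest to $S$. This uses $O(\frac{1}{\beta^2\epsilon^2})$ samples, and the output lies in $[\ess_{(1+\beta)\epsilon},\ess_\epsilon]$ with probability at least $2/3$.
\end{theorem}

\begin{proof}
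Fix $x$ as before. Then
\[
\mu_{a,x}=a-1+\frac{P[a,x]}{p(a)}\ge a-1+\frac{\delta}{p(a)},
\qquad
\mu_{x,x}=x\le b+1-\frac{\delta}{p(x)}.
\]
The last step is the count $\delta\le P[x,b]\le(b-x+1)p(x)$, which also appears in the proof of Lemma 6 in~\cite{NT}. Averaging these two bounds with $\mu_{a,x}\ge a$ and $\mu_{x,x}\le b$ respectively, we obtain
\[
\mu_{a,x}-\frac{\delta}{2p(a)}\ge a-\frac12,
\qquad
\mu_{x,x}+\frac{\delta}{2p(x)}\le b+\frac12.
\]

A random variable in $[0,M]$ has variance at most $M^2/4$. By Chebyshev's inequality, an average of $t$ independent copies of it deviates from its mean by $\delta M/2$ or more with probability at most $1/(t\delta^2)\le1/20$. Apply this to $f_{a,x}$ with $M=1/p(a)$, and to $f_{x,x}$ with $M=1/p(x)$. With probability at least $9/10$,
\[
a-\tfrac12<S_{a,x}\le S=S_{x,x}<b+\tfrac12 .
\]
Since $a$ and $b$ are integers, $S$ then rounds into $[a,b]$. The overall success probability is again at least $\frac45\cdot\frac9{10}>\frac23$.
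\end{proof}

\end{document}
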